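# A short proof that triangle-free 2-connected outerplanar graphs have proper 3-orientations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ai, Gerke, Gutin, Shi and Taoqiu proved that every triangle-free 2-connected outerplanar graph has proper orientation number at most 3, and that this bound is tight. We give a self-contained proof of about one page. As a supplement, we derive their bound of 4 for triangle-free bridgeless outerplanar graphs and show that it is also tight, which they left open.

## 1. Introduction

Graphs are finite and simple. In an oriented graph, $d(v)$ denotes the **in-degree** of $v$. An orientation is *proper* if $d(u)\ne d(v)$ for every edge $uv$, and it is a *$k$-orientation* if all in-degrees are at most $k$. The *proper orientation number* $\vec\chi(G)$, introduced by Ahadi and Dehghan [2], is the least $k$ such that $G$ has a proper $k$-orientation.

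**Theorem 1** (Ai, Gerke, Gutin, Shi and Taoqiu [1]). *Every triangle-free 2-connected outerplanar graph $G$ satisfies $\vec\chi(G)\le 3$. The bound is tight.*

**Previous work.** The only earlier proof of Theorem 1 that I know is the one in [1]. It builds $G$ ear by ear. It uses four lemmas listing orientations of paths, an algorithm with four main cases, and two subprocedures. The algorithm must look ahead for configurations of unbounded size, called $k$-fans, which receive special orientations.

The known bounds for other classes do not imply Theorem 1. Araujo, Havet, Linhares Sales and Silva [3] proved the tight bound 7 for cacti. Chen, Mohar and Wu [4] proved the bound 10 for all outerplanar graphs, and Wang, Wang and Yu [5] improved this to 9.

**What is new.** Section 2 gives a complete proof of Theorem 1. From [1] we keep the ear-by-ear construction, the notion of an active edge, and the observation that the obstacle is an active edge with in-degrees 1 and 2. We assume no result of [1].

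The new idea is to fix the final in-degree of each vertex when the vertex is created, and to let a vertex destined for in-degree 3 wait for its third arc. The obstacle then never arises. After one simple reduction, a single rule with one exception orients every ear. There are no fans, no subprocedures and no parity cases. The argument applies to every graph built by successively gluing cycles of length at least 4 along edges, outerplanar or not. Tightness follows by counting edges.

Section 3 is not needed for Theorem 1. It derives the other two theorems of [1] and shows that they are tight, answering a question in [1, Section 5].

## 2. Proof of Theorem 1

To *add an ear* on an edge $ab$ is to add a path $av_1\dots v_kb$, where $k\ge2$ and $v_1,\dots,v_k$ are new vertices. The edge $ab$ is the *base* of the ear.

In an outerplanar embedding of $G$, the bounded faces are cycles of length at least 4, glued along edges in the pattern of a tree (the weak dual). Traversing this tree builds $G$ from any one of its edges by adding ears. We prove the upper bound for every graph built from an edge by adding ears. Fix such a construction.

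### Step 1: a reduction

Suppose that some ear $av_1v_2b$ has no base among its three edges. Then $v_1$ and $v_2$ have degree 2. By induction on the number of ears, $G-v_1-v_2$ has a proper 3-orientation. Since $d(a)\neq d(b)$, we may assume, reading the ear backwards if necessary, that $d(a)\ne1$ and $d(b)\ne2$. Then
$$a\to v_1\to v_2\leftarrow b$$
extends the orientation properly. So we may assume:

> $(*)$ Every ear with $k=2$ contains the base of a later ear.

### Step 2: adding the ears

At any stage of the construction, an edge already present is *active* if it is the base of an ear still to be added. We orient each edge and colour each vertex when it appears, and never change these choices. We maintain a **proper colouring** $c$, with colours $0,1,2,3$, such that:

> **(A)** Every active edge has an end of colour 0 or 3.
>
> **(B)** Every vertex $v$ either satisfies $d(v)=c(v)$ or is *short*, meaning that $c(v)=3$, $d(v)=2$, and $v$ lies on an active edge.

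At the end no edge is active, so $d=c$ and we have a proper 3-orientation.

Orient the first edge arbitrarily, and colour its tail 0 and its head 1.

Let $av_1\dots v_kb$ be the next ear. By (A), we can name its ends so that
$$c(b)\in\{0,3\}\qquad\text{and}\qquad c(a)\neq3 .$$
In particular, $a$ is not short. Call $v_i$ *busy* if one of its two edges on this ear is the base of a later ear.

**The rule.**

1. Orient $a\to v_1$. Orient the edges of $v_1\dots v_k$ in alternating directions, starting with $v_1\to v_2$ if $c(a)=2$ and $v_1$ is not busy, and with $v_1\leftarrow v_2$ otherwise.
2. Orient $v_k\to b$ if $b$ is short, and $v_k\leftarrow b$ otherwise. *Exception:* if $k=2$ and $v_1\to v_2$, always orient $v_2\leftarrow b$.
3. Colour each $v_i$ by its in-degree, except that a busy $v_i$ with $i<k$ and $d(v_i)=2$ gets colour 3.

The in-degrees of $v_1,\dots,v_{k-1}$ form an initial segment of
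$$1,2,0,2,0,\dots\quad(\text{if } v_1\to v_2)\qquad\text{or}\qquad 2,0,2,0,\dots\quad(\text{if } v_1\leftarrow v_2).\tag{1}$$

**The colouring is proper.** If $d(v_{k-1})=0$ then $d(v_k)\ge1$, and if $d(v_{k-1})=2$ then $d(v_k)\le1$. If $d(v_{k-1})=1$, the exception applies and $d(v_k)=2$. Together with (1), this shows that consecutive $v_i$ have different in-degrees. Changing some 2s into 3s keeps them different. It remains to check the two end edges.

- *The edge $av_1$.* If $c(a)=2$, then $c(v_1)$ is 3 or 1, according as $v_1$ is busy or not. Otherwise $c(a)\le1$ and $c(v_1)\ge2$.
- *The edge $v_kb$.* We always have $c(v_k)\le2$, which suffices if $c(b)=3$. If $c(b)=0$, then $b$ is not short, so $v_k\leftarrow b$ and $c(v_k)\ge1$.

**(A) holds.** The value 1 occurs in (1) only at a vertex that is not busy. Hence every busy $v_i$ with $i<k$ has colour 0 or 3. Every new active edge contains such a vertex or contains $b$.

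**(B) holds.** The new vertices of colour 3 are busy and have in-degree 2, so they are short. The other new vertices satisfy $d=c$. Among the old vertices only $b$ can receive an arc, and among the old edges only $ab$ can cease to be active. Since $a$ is not short, we need only check $b$.

If $b$ was not short, it receives no arc. If it was short, it receives its third arc, unless the exception applies. In that case $k=2$ and $v_1$ is not busy, so $v_2b$ is active by $(*)$, and $b$ remains short.

This proves $\vec\chi(G)\le3$.

### Tightness

Take the cycle $x_1x_2\dots x_{15}$ with the chords $x_1x_5$, $x_6x_{15}$, $x_8x_{14}$ and $x_9x_{13}$. This graph is triangle-free, 2-connected and outerplanar, and it has 19 edges. Its vertices are partitioned by the three 5-cycles
$$x_1x_2x_3x_4x_5,\qquad x_6x_7x_8x_{14}x_{15},\qquad x_9x_{10}x_{11}x_{12}x_{13}.$$
In a proper 2-orientation, each in-degree would occur at most twice on each of these cycles. The in-degrees would then sum to at most $3(2+2+1+1+0)=18<19$, which is impossible. $\blacksquare$

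## 3. Supplement: cut vertices and bridges

Theorems 2 and 3 of [1] give the bound 4 for triangle-free outerplanar graphs that are bridgeless or *tree-free*. The latter means that the components left after deleting all bridges have at least three vertices. The following statement contains both theorems. To my knowledge, its second sentence is new.

**Theorem 2.** *If $G$ is a triangle-free outerplanar graph in which every non-isolated vertex lies on a cycle, then $\vec\chi(G)\le4$. Equality holds for some triangle-free bridgeless cactus.*

We need a rooted form of Theorem 1. Let
$$T=\{(0,0),(1,0),(3,0),(3,1),(3,2),(4,0),(4,2)\}.$$

**Lemma 3.** *Let $B$ be a triangle-free 2-connected outerplanar graph, let $r\in V(B)$, and let $(\gamma,\delta)\in T$. Then $B$ has a 3-orientation with $d(r)=\delta$ such that colouring $r$ by $\gamma$, and every other vertex by its in-degree, is proper. If $\gamma=4$, we may also require that no vertex of colour 2 is adjacent both to $r$ and to a vertex of colour 3.*

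*Proof.* We run the proof of Section 2 from a starting edge or facial cycle containing $r$. That is, we delete ears as in Step 1 until $(*)$ holds, apply Step 2, and restore the deleted ears in reverse order. When restoring an ear, we use $c(a),c(b)$ in place of $d(a),d(b)$. The vertex $r$ is exempt from (B) and is never regarded as short, so no ear sends it an arc. We must specify the start.

If $(\gamma,\delta)$ is $(3,0)$ or $(3,1)$, start from an edge $ru$, oriented so that $d(r)=\delta$. Put $c(r)=3$ and $c(u)=1-\delta$.

Otherwise start from the boundary $ru_1\dots u_k$ of a bounded face, where $k\ge3$. If $\delta=0$, orient it so that $r$ is a source and $u_1,\dots,u_k$ have in-degrees
$$2,0,2,\dots,0,2\quad(k\text{ odd})\qquad\text{or}\qquad 2,1,0,2,\dots,0,2\quad(k\text{ even}).$$
If $\delta=2$, reverse all these arcs. Colour each $u_i$ by its in-degree, except that those of in-degree 2 lying on an active edge get colour 3. Give $r$ the colour $\gamma$ if $\gamma\le3$, and the temporary colour 1 if $\gamma=4$.

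This colouring is proper: if $\delta=0$ then $c(r)\le1$ and $c(u_1),c(u_k)\ge2$, while if $\delta=2$ then $c(r)\ge1$ and $c(u_1)=c(u_k)=0$. No active edge has an end of colour 2, so (A) holds. Condition (B) is immediate.

Finally let $\gamma=4$, and let $w$ be a neighbour of $r$ of colour 2. When $w$ was created, it had in-degree 2, and its neighbours were $r$ and a new vertex of colour at most 1. If $w$ is on the starting cycle, it lay on no active edge. If $w$ was created in Step 2, then $r=a$ because $c(r)=1$, so $w=v_1$ and $w$ was not busy. If $w$ is on a restored ear, only restored ears come after it. In every case, all later neighbours of $w$ come from restored ears and have colour 1 or 2. Thus $w$ has no neighbour of colour 3. Now recolour $r$ with 4. $\blacksquare$

*Proof of Theorem 2.* As in [1], we go block by block and raise troublesome cut vertices from 2 to 4.

We may assume that $G$ is connected. Fix a vertex $r_0$. The *root* of a block (a bridge or a maximal 2-connected subgraph) is its vertex nearest to $r_0$. Process the blocks in order of the distance of their roots from $r_0$, so that each block meets the processed part only in its root. Call a vertex *waiting* if it is the root of an unprocessed 2-connected block.

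Starting with $c(r_0)=0$, we maintain an orientation and a proper colouring $c\le4$ of the processed part. We require that $(c(v),\,c(v)-d(v))\in T$ for each waiting vertex $v$, and that $d(v)=c(v)$ for every other vertex. At the end this gives a proper 4-orientation.

*A bridge $ru$ with root $r$.* Since $u$ lies on a cycle, it is waiting. Orient $r\to u$. Put $c(u)=1$ if $c(r)\ne1$, and $c(u)=3$ otherwise. The pair of $u$ is $(1,0)$ or $(3,2)$.

*A 2-connected block $B$ with root $r$.* Apply Lemma 3 with the pair $(\gamma,\delta)$ of $r$. This pair becomes $(\gamma,0)\in T$. The waiting vertices of $B-r$ have pairs in $T$, except for those of colour 2. Recolour each of these with 3 if it is adjacent to $r$ and $\gamma=4$, and with 4 otherwise. Their pairs become $(3,1)$ or $(4,2)$.

The recoloured vertices are pairwise non-adjacent. Those given colour 3 have no neighbour of colour 3, by Lemma 3. Those given colour 4 have no neighbour of colour 4, since $r$ is the only candidate. So the colouring stays proper, and the upper bound follows.

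*Tightness.* We use the standard device of forbidding an in-degree by attaching many copies of a gadget (see [4, 5]). Let $H_0$ be a 5-cycle. For $i=0,1$, obtain $H_{i+1}$ from $H_i$ by attaching four new 5-cycles at every vertex. Then $H_2$ is a triangle-free bridgeless cactus. Suppose it has a proper 3-orientation.

Let $t\in\{2,3\}$, and suppose that $v$ has four attached 5-cycles whose other vertices all have in-degree in $\{0,1,t\}$. We claim that $d(v)\ne t$. Since $d(v)\le3$, one of these cycles, say $vwxyz$, has $v\to w$ and $v\to z$. If $d(v)=t$, then $d(w)=d(z)=1$, so $w\to x$ and $z\to y$. This forces $d(x)=d(y)=t$, a contradiction.

The vertices outside $H_1$ have degree 2. So the claim with $t=2$ shows that no vertex of $H_1$ has in-degree 2. The claim with $t=3$ then shows that no vertex of $H_0$ has in-degree 3. Hence the odd cycle $H_0$ is properly coloured by 0 and 1, which is impossible. $\blacksquare$
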